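\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\bR}{{\mathbb R}}
\newcommand{\ep}{\varepsilon_0}

\begin{document}
\title{\bf Classification of the standing waves of the FitzHugh-Nagumo equations with saddle-focus equilibria}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}
\textbf{Abstract}: Chen and S\'er\'e constructed standing waves with widely separated fronts for the balanced FitzHugh-Nagumo equations with saddle-focus equilibria. They left open whether these waves are non-degenerate, and which other waves exist. We answer both questions throughout their parameter range, with no assumption on the distances between fronts. Up to translation and exchange of the equilibria, the standing waves are in bijection with the finite words in the positive integers. Every wave is a transversal intersection of stable and unstable manifolds, and its Morse index is the number of odd letters in its word. This also classifies the stable waves. The proof factorizes the flow on the zero energy level into two Riccati equations and constructs an invariant cone field.
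\end{quote}

\section{Introduction}

The FitzHugh-Nagumo equations
\begin{equation}\label{FN}
u_t-du_{xx}=u(u-\beta)(1-u)-v,\qquad \tau v_t-v_{xx}=u-\gamma v
\end{equation}
are a basic model for localized patterns in activator-inhibitor media. We consider the balanced case
\[
0<\beta<1/2,\qquad \gamma=9/(2\beta^2-5\beta+2),
\]
in which the stable equilibria $(0,0)$ and $(u_+,u_+/\gamma)$, $u_+=2(\beta+1)/3$, have the same energy. A \emph{standing wave} is a non-constant stationary solution that tends to one of these two equilibria at each end of the line.

Replace $u$ by $\frac{u_+}2(1+u)$, $v$ by $\frac{u_+}{2\gamma}(1+v)$ and $x$ by $x/\sqrt\gamma$, and put
\[
s=\gamma\sqrt d,\qquad m=\sqrt{1+\beta\gamma},\qquad p=\frac m2(1-u^2),\qquad q=u-v .
\]
The equilibria become $\pm(1,1)$, and standing waves solve the Lagrangian system
\begin{equation}\label{S}
s^2u_{xx}=-q-mup,\qquad v_{xx}=-q .
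\end{equation}
We assume throughout that
\begin{equation}\label{H}
m>1,\qquad s\ge1,\qquad |m-s|<1 .
\end{equation}
The first condition is automatic, and the last one says that the equilibria are saddle-foci. This is the parameter range of \cite{CS}, with the boundary $d=\gamma^{-2}$ added.

For $s>1$, Chen, Kung and Morita \cite{CKM} found a standing front by minimizing the action obtained after eliminating $v$. The Hessian of this action at a standing wave is
\[
\mathcal A=-s^2\partial_x^2+V+(1-\partial_x^2)^{-1},\qquad V=\tfrac{m^2}2(3u^2-1)-1 .
\]
The \emph{Morse index} of the wave is the number of negative eigenvalues of $\mathcal A$. The wave is \emph{non-degenerate} if $\ker\mathcal A=\bR u_x$. Equivalently, the stable and unstable manifolds meet transversally along it within the energy level.

Chen and S\'er\'e \cite{CS} proved that standing waves are isolated up to translation. By gluing fronts at large distances they obtained stable waves with any number of fronts, and unstable waves with two. They point out that they cannot prove transversality, and they do not describe the remaining waves. We determine all standing waves and prove that each is non-degenerate.

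To an interval between consecutive zeros of $u$ we attach a \emph{letter}. It is the number of points of the interval at which
\begin{equation}\label{letter}
su_x=v_x\quad\text{and}\quad q\operatorname{sgn}u=p .
\end{equation}
The letters, read from left to right, form the \emph{word} of the wave.

\begin{thm}\label{main}
Assume \eqref{H}.
\begin{itemize}
\item[(a)] For every standing wave, the zeros of $u$ are simple and form a finite non-empty set. All letters are positive integers.
\item[(b)] For every $N\ge0$, all positive integers $n_1,\dots,n_N$ and each choice of the equilibrium at $-\infty$, there is exactly one standing wave with word $(n_1,\dots,n_N)$, up to translation.
\item[(c)] Every standing wave is non-degenerate.
\end{itemize}
\end{thm}

The case $N=0$ says that there is only one front with a single zero, and that it is transversal. The next theorem reads off stability from the word.

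\begin{thm}\label{index}
Assume \eqref{H}. The Morse index of a standing wave is the number of odd letters in its word. If some letter is odd, the wave is unstable for \eqref{FN} for every $\tau>0$. If all letters are even and $\tau<\gamma^2$, it is exponentially stable with asymptotic phase for the $H^1\times H^1$ metric.
\end{thm}

\begin{cor}\label{stable}
Assume \eqref{H} and $\tau<\gamma^2$, and fix the equilibrium at $-\infty$. For all $N\ge0$ and $k_1,\dots,k_N\ge1$ there is, up to translation, exactly one stable standing wave such that $u$ has $N+1$ zeros and $|u|$ takes the value $1$ exactly $2k_i$ times between the $i$-th zero and the next. There are no other stable standing waves.
\end{cor}

Let us place these results among earlier work. Devaney \cite{D} showed that a transversal homoclinic orbit to a Hamiltonian saddle-focus is accompanied by horseshoes. Sandstede \cite{Sa} determined the spectra of widely spaced multi-pulses built from a non-degenerate pulse. Buffoni and S\'er\'e \cite{BS} replaced transversality by a weaker global condition, and \cite{CS} follows their strategy. For the extended Fisher-Kolmogorov equation, solutions with no restriction on the spacing were found by shooting (see Peletier and Troy \cite{PT}) and by minimization in homotopy classes \cite{KKV,KKVV}. These are existence results. The uniqueness and transversality theorems of Amick and Toland \cite{AT} and van den Berg \cite{vdB} for fourth order equations concern equilibria with real eigenvalues. To our knowledge, no complete classification was available in the saddle-focus regime for any of these equations.

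Our starting point is that the zero energy relation of \eqref{S} is a quadratic form of signature $(2,2)$ in $(su_x,q,v_x,p)$. Null vectors of such a form factorize, and here the two factors solve Riccati equations coupled only through $u$ (Section~\ref{prelim}). In Section~\ref{apriori} this is used to confine the data at all zeros of all standing waves to an explicit square. In Section~\ref{cones} we show that the passage from one zero to the next preserves a cone field on this square. Section~\ref{construction} derives Theorem~\ref{main} by a graph transform, in the tradition of \cite{M}. Section~\ref{stab} computes the index by counting conjugate points, as in the Maslov index approach to skew-gradient systems \cite{CH,LXY}. The numerical inequalities that we need are proved by hand in the Appendix.

\section{Preliminaries}\label{prelim}

From now on $t=x/(2s)$ is the rescaled space variable. We speak of it as time, and $'$ means $d/dt$. Put $z=v_x$, $\kappa=mu-s$ and $\nu=mu+s$. We use the constants
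\begin{gather*}
\kappa_0=m-s,\quad \nu_0=m+s,\quad \ep=1-|\kappa_0|,\quad \lambda=\sqrt{\nu_0^2-1},\quad r=\nu_0-\lambda\le2-\sqrt3,\\
h=s+\sqrt{s^2+m^2-1},\qquad T=\int_{\pi/4}^{3\pi/4}\frac{d\chi}{1+\kappa_0\cos2\chi}=\frac{\arccos(-\kappa_0)}{\sqrt{1-\kappa_0^2}}\ge1,\qquad E=e^{\lambda T}.
\end{gather*}
They satisfy
\begin{equation}\label{h}
h^2-2sh+1=m^2,\qquad \max\{2s,\,m+s,\,3m/2\}\le h\le2s+m-1 .
\end{equation}

Standing waves lie on the energy level $s^2u_x^2+q^2=z^2+p^2$, and we only consider non-constant solutions on this level. Both sides are then positive. We can therefore define $\chi$ (modulo $\pi$) and $\eta=\eta_1+i\eta_2$ by
\[
su_x+iq=(z+ip)e^{2i\chi},\qquad \eta=2(z+ip)e^{i\chi}.
\]
We always take $\chi$ continuous along a solution. The triple $(u,z,\chi)$ is a system of coordinates on the level, and
\begin{equation}\label{up}
u'=\eta_1\cos\chi-\eta_2\sin\chi,\qquad 2p=\eta_2\cos\chi-\eta_1\sin\chi .
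\end{equation}

\begin{lem}
We have $\chi'=1+\kappa\cos2\chi$ and
\begin{equation}\label{eta}
\eta_1'=\kappa\sin2\chi\,\eta_1-(\nu+1)\eta_2,\qquad \eta_2'=\kappa\sin2\chi\,\eta_2-(\nu-1)\eta_1 .
\end{equation}
\end{lem}
\begin{proof}
Let $w=z+ip$ and $W=su_x+iq$. By \eqref{S}, $w'=-i\kappa W-i\nu\overline W$ and $W'=2iW-2(mup+isz)$. The imaginary part of $W'/W-w'/w$ gives $\chi'$. It follows that $\eta'=(i+\kappa\sin2\chi)\eta-i\nu\bar\eta$.
\end{proof}

Put $\eta_\pm=\eta_1\pm\eta_2$, and define the projective variables
\[
\rho=\eta_-/\eta_+,\qquad \sigma=\tan(\chi+\pi/4).
\]
The factorization mentioned in the introduction is
\[
a:=su_x+p=\tfrac12(\cos\chi-\sin\chi)\eta_+,\quad b:=z-q=\rho a,\quad \alpha:=z+q=\sigma a,\quad su_x-p=\rho\sigma a .
\]
The following consequences will be used without further reference:
\begin{gather*}
\rho'=2\nu\rho-1-\rho^2,\qquad \sigma'=1+\sigma^2+2\kappa\sigma,\\
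u'=a(1+\rho\sigma)=2(\sigma b+p),\qquad 2p=a(1-\rho\sigma),\\
a'=(\rho-\sigma-2mu)a,\qquad b'=2sb-u',\qquad \alpha'=u'-2s\alpha .
\end{gather*}
Reversal of time sends $(\rho,\sigma)$ to $(1/\rho,1/\sigma)$, and a tilde marks quantities of the reversed solution. The change of sign $(u,v)\to-(u,v)$ sends $(\rho,\sigma)$ to $(1/\sigma,1/\rho)$.

The angle $\chi$ crosses odd multiples of $\pi/4$ only upward, and $\rho$ crosses $0$ only downward. Note that $|\rho|<1$ means $\eta_1\eta_2>0$. By \eqref{eta},
\begin{equation}\label{mono}
\text{where $u>0$, the product $\eta_1\eta_2$ has negative derivative at its zeros.}
\end{equation}

\begin{defn}
A \emph{departure} is a solution with $u(0)=0$ whose initial values $\rho_0,\sigma_0$ lie in $(-1,1)$. Then $u'(0)>0$, and we normalize $\chi(0)\in(-\pi/2,0)$, so that $\eta_1(0),\eta_2(0)>0$. The departure \emph{turns} at the first time $t_*$ at which $|\rho|=1$. It is a \emph{tail} if it never turns. It is an \emph{excursion} if $u$ has a first positive zero $t_e$ and $|\rho|,|\sigma|>1$ there.
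\end{defn}

The reverse of an excursion is an excursion. For some integer $n\ge1$ we have
\[
\tilde\chi(t_e-t)=(n-1)\pi-\chi(t),\qquad \tilde\eta(t_e-t)=(-1)^{n-1}(-\eta_1+i\eta_2)(t).
\]
We call $n$ the letter of the excursion, and we give tails the letter $\infty$. Since $p(t_e)>0$, \eqref{up} shows that $n$ is odd if $\rho(t_*)=-1$ and even if $\rho(t_*)=1$. In the first case $\eta_2>0$ on the whole excursion. In the second case, and on tails, $\eta_1>|\eta_2|$ throughout.

\begin{lem}\label{basic}
Consider a departure.
\begin{itemize}
\item[(i)] Suppose that the first zero of $\chi'$ in the range $\pi/4<\chi<3\pi/4$ occurs at a time when $\eta_+>0$. Then $u>1$ and $\chi<3\pi/4$ from that time on.
\item[(ii)] Suppose that $\chi$ becomes positive at a time $t_\Sigma<t_*$, and mark values at this time by the subscript $\Sigma$. Then $s-1\le mu_\Sigma\le m$. Between $t_\Sigma$ and $t_*$, $\chi$ stays positive, $\alpha$ decreases until $\chi=\pi/4$, and $u\ge u_\Sigma$ until $\chi=\pi/2$.
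\item[(iii)] We have $u>0$ on $(0,t_*]$ as long as $\chi\le3\pi/4$. A tail reaches $\chi=3\pi/4$.
\end{itemize}
\end{lem}
\begin{proof}
(i) Let $u_1,\sigma_1$ be the values at this zero. There $0\ge\chi''=mu'\cos2\chi$, so $u'\ge0$. As $a<0$, this means $\rho\ge1/|\sigma_1|$. Also $2\kappa=|\sigma_1|+1/|\sigma_1|$. Hence $u_1>1$, and $\rho'\ge4s/|\sigma_1|$ whenever $\rho=1/|\sigma_1|$ and $u\ge u_1$. So the set $\{u\ge u_1,\ \sigma\le\sigma_1,\ \rho\ge1/|\sigma_1|\}$ is forward invariant.

(ii) For $-\pi/2\le\chi\le0$ and $t<t_*$, \eqref{up} gives $u'>0$ and $p>0$. In particular $\chi$ cannot decrease to $-\pi/2$. The bound $mu_\Sigma\ge s-1$ is the inequality $\chi'_\Sigma\ge0$. For $0\le\chi<\pi/2$ we have $(su+v)_x=\eta_1\cos\chi>0$ and
\[
(s+1)u-p=su+v+\eta_1\sin\chi .
\]
The left side is an increasing function of $u\ge0$. Hence $u>u_\Sigma$, and $\chi$ cannot return to $0$. Finally $\alpha'=a(1+\rho\sigma-2s\sigma)\le0$ for $\sigma\ge1$.

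(iii) For $\pi/2\le\chi\le3\pi/4$ and $t\le t_*$, \eqref{up} gives $u\ge1$. Together with (i) and (ii) this proves positivity. Before $t_*$ we have $\eta_+'/\eta_+\le1-2\min(mu,s)$, so there is no blow-up.

On a tail, $\chi'\ge\ep$ for $\chi\le-\pi/4$. For $|\chi|\le\pi/4$ we have $u'\ge\max(2p,0)$. For $\pi/4\le\chi\le3\pi/4$ we have $u\ge1$, so $\eta$ decays exponentially. If $\chi$ stayed in either of these ranges, $\chi'$ would eventually exceed $\ep/2$.
\end{proof}

\section{A priori estimates}\label{apriori}

The coordinates adapted to the equilibrium $u=1$ are $\zeta_s=\eta_+-r\eta_-$ and $\zeta_u=\eta_--r\eta_+$. They satisfy
\begin{equation}\label{zeta}
\begin{aligned}
\zeta_s'&=(\kappa\sin2\chi-\lambda)\zeta_s-m(u-1)(\eta_++r\eta_-),\\
\zeta_u'&=(\kappa\sin2\chi+\lambda)\zeta_u+m(u-1)(\eta_-+r\eta_+).
\end{aligned}
\end{equation}
We write $f[\chi]$ for the value of $f$ when the angle equals $\chi$.

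\begin{lem}\label{pass}
Let $\chi$ increase from $\pi/4$ to $3\pi/4$ with $u>0$, $\eta_+>0$ and $\rho\ge-1$, and let $\rho>0$ for $\chi\le\pi/2$. Then $\zeta_s[3\pi/4]\le\eta_+[\pi/4]/E$. If $\zeta_u[\pi/4]>0$, then $\zeta_u[3\pi/4]\ge E\zeta_u[\pi/4]$.
\end{lem}
\begin{proof}
By \eqref{up}, $u\ge1$, so $\chi'\le1+\kappa_0\cos2\chi$. Where $\zeta_s>0$, \eqref{zeta} gives $\zeta_s'/\zeta_s\le\kappa_0\sin2\chi-\lambda$. Here we use $\eta_->0$ for $\chi\le\pi/2$, and $\sin2\chi\le0$ afterwards. Where $\zeta_u>0$ it gives $\zeta_u'/\zeta_u\ge\kappa_0\sin2\chi+\lambda$. Integrate with respect to $\chi$. The terms containing $\sin2\chi$ integrate to zero.
\end{proof}

The next lemma shows that a departure with too large a value of $\rho$ cannot be part of a standing wave. Let
\[
g=h+m\min(u,1),\qquad g_0=h+m,\qquad Z=g\eta_--\eta_+ .
\]

\begin{lem}\label{escape}
(i) If a departure reaches $\chi=3\pi/4$ at a time $t\le t_*$, then $\rho_\Sigma<1/g_\Sigma$.

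(ii) On an excursion or a tail, $\rho_0<1/h$ if $\sigma_0\ge0$, and $(h-\sigma_0/2)\,b(0)<m$ if $\sigma_0<0$.
\end{lem}
\begin{proof}
Suppose that $Z\ge0$ and $\eta_+>0$ at some time with $|\chi|\le\pi/4$. As long as these conditions hold, $u$ increases. By \eqref{h},
\begin{equation}\label{Z}
Z'=(h-s+\kappa\sin2\chi)Z+2m(su+\sigma b)\eta_-\qquad(u<1).
\end{equation}
For $u>1$ we get similarly $Z'\ge(h-s-|\kappa_0|)Z+2ms\eta_-$. Since $h-s\ge\max(m,s)$, $Z$ increases until $\chi=\pi/4$. There $u>1$ by \eqref{up}, and
\[
\zeta_u=Z/g_0+(1/g_0-r)\eta_+>0 .
\]
So $\zeta_u$ and $\eta_\pm$ remain positive while $\chi\le3\pi/4$. If this angle is reached, Lemma~\ref{basic}(i), Lemma~\ref{pass} and \eqref{A1} give
\begin{equation}\label{grow}
-\eta_2[3\pi/4]=\frac{(\zeta_u-\zeta_s)[3\pi/4]}{2(1+r)}>\frac{E\,Z[\pi/4]}{2(1+r)g_0}\ge0 .
\end{equation}
The solution has then turned, which proves (i).

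Now suppose that (ii) fails. We claim that
\begin{equation}\label{Zlow}
Z[\pi/4]\ge\int_0^1\frac{2\sqrt2\,msu\,du}{\sqrt{1+g^2}}\ge\frac{\sqrt2\,ms}{\sqrt{1+(h+2m/3)^2}} .
\end{equation}
The second inequality is Jensen's. If $\sigma_0\ge0$, the first follows from \eqref{Z}, because $u'\le|\eta|$ and $\eta_-/|\eta|\ge\sqrt2/\sqrt{1+g^2}$ when $Z\ge0$.

If $\sigma_0<0$, we must first cross the range $-1<\sigma\le0$. There put
\[
j=-\sigma,\quad \bar h=h+j/2,\quad \bar g=\bar h+mu,\quad \Psi(u)=\int_0^u\frac{2msy\,dy}{h+my},\quad \Xi=\bar gb-2p-\Psi .
\]
Initially $\Xi\ge0$. While this holds, $a$, $b$ and $p$ are positive. We have
\[
\Xi'=b(2s\bar g-\sigma'/2)-u'D,\qquad D=\bar g-2mu-mb+\Psi_u .
\]
At a zero of $\Xi$ we have $2p\le\bar gb\le m$. Hence $u'\le(\bar g-2j)b$ and $0\le D\le D_0+\Psi_u$, where $D_0=(\bar h^2-m^2)/\bar g$. With \eqref{h} this gives
\[
\Xi'/b\ge\tfrac12-\tfrac34j^2+j(mu+2D_0-h).
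\]
Since $\bar h^2\ge2m^2$, we have $mu+2D_0\ge\bar g+\bar h^2/\bar g-\bar h\ge\bar h$. So the right side is at least $\frac12-\frac14j^2>0$. Thus $\Xi\ge0$ until $\sigma=0$, where this inequality reads $Z\ge\sqrt2\,\Psi(u)$. From there \eqref{Zlow} follows as before.

As $\eta_->0$ for $\chi\le3\pi/4$, the letter is not $1$. Hence $\chi$ reaches $\pi$ while $u>0$. For $3\pi/4\le\chi\le\pi$, the logarithmic derivative of $|(\cos\chi-\sin\chi)\eta_2|$ is at least $2s-1-\sigma\ge0$. Therefore $2p[\pi]=-\eta_2[\pi]\ge-\sqrt2\,\eta_2[3\pi/4]$. By \eqref{grow}, \eqref{Zlow} and \eqref{A2} this exceeds $m$, whereas $2p\le m$.
\end{proof}

Call a state with $u>0$ \emph{small} if $|\eta|\le\ep/3$. Since $|2p|\le|\eta|$, small states satisfy
\begin{equation}\label{small}
u\ge0.8,\qquad m|u-1|\le0.19\,\ep,\qquad |\kappa|\le1,\qquad \chi'\ge0.8\,\ep,\qquad |\eta|\le0.53\,u\chi' .
\end{equation}

\begin{lem}\label{decay}
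If a departure reaches $\chi=3\pi/4$ at a time $t_0\le t_*$, then $\rho>0$ for $\chi\le\pi/2$. On $[t_0,t_*]$ the state is small, and
\begin{equation}\label{dec}
(1-r)|\eta|\le\zeta_s\le(1-r)\frac{\ep}3\,e^{-(\lambda-1)(t-t_0)} .
\end{equation}
Consequently $u>0$ on $(0,t_*]$ for every departure, and tails converge to $(1,1)$.
\end{lem}
\begin{proof}
The passage from $\pi/2$ to $3\pi/4$ takes place with $u\ge1$, so it lasts at least $T/2\ge1/2$. When $\nu\ge2$, $\rho$ falls from $0$ to $-1$ in a time less than $\int_0^1dy/(1+4y)<1/2$. This proves the first claim.

By Lemma~\ref{escape}(i) and \eqref{A3},
\[
a_\Sigma=\frac{2p_\Sigma}{1-\rho_\Sigma}\le0.17\,\ep E .
\]
By Lemma~\ref{basic}(ii), $\eta_+[\pi/4]=\sqrt2\,\alpha[\pi/4]\le\sqrt2\,a_\Sigma$. Lemma~\ref{pass} now gives $\zeta_s(t_0)\le0.241\,\ep<(1-r)\ep/3$. The first inequality in \eqref{dec} follows from $|\rho|\le1$. While the state is small, \eqref{zeta} gives
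\[
\zeta_s'/\zeta_s\le|\kappa_0|+0.19(1+\sqrt3)\ep-\lambda\le1-\lambda ,
\]
so it remains small.
\end{proof}

We also need a lower bound for $\rho_0$. Let $H=h-1/2$.

\begin{lem}\label{lower}
If an excursion has $\rho_0\le0$ and $\sigma_0,\tilde\sigma_0\le1/H$, then $-b(t_e)>(m+1)/(m+2)$.
\end{lem}
\begin{proof}
The function $Y=-u-b$ satisfies $Y'=2s(Y+u)$ and $Y(0)\ge0$. So $Y\ge0$, that is, $-b\ge u$. Let $t_1$ be the first time at which $\sigma=1$. Then
\[
-b(t_e)=Y(t_e)\ge Y(t_1)+2s\int_0^{t_e-t_1}e^{2st}\tilde u(t)\,dt .
\]
Within the range of this integral, $k=-\log\tilde\sigma$ passes from $\log H$ to $0$. For these values $\cosh k\le s(1+k)$ by \eqref{A4}, and so
\[
(e^{2st}k)'=e^{2st}(2sk+2s-2\cosh k-2m\tilde u)\ge-2me^{2st}\tilde u .
\]
The integral term is therefore at least $(s/m)\log H$.

On $[0,t_1]$ we have $-b'=-2(s-\sigma)b+2p\ge m(1-b^2)$, so $-b\ge\tanh mt$. If $mt_1\ge1$, then $Y'=-2sb$ gives $Y(t_1)\ge(2s/m)\log\cosh1>0.43\,(2s/m)$.

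If $mt_1<1$, consider $y=(1-\sigma)/(1+\sigma)$. It passes from $y_0=(2m-1)/(2m+3)$ to $0$, and $y'\ge-mu-2y^2$ in this range. Comparison with the solution of $y'=-2y^2$ gives
\[
m\int_0^{t_1}u\,dt\ge\Theta:=(1/y_0+2/m)^{-1},
\]
and so $Y(t_1)\ge(2s/m)\Theta$. In both cases \eqref{A5} completes the proof.
\end{proof}

Let $I=[0,1/h]$. We call a tail \emph{admissible} if $(\rho_0,\sigma_0)\in I^2$, and an excursion admissible if in addition $(\tilde\rho_0,\tilde\sigma_0)\in I^2$.

\begin{prop}\label{box}
(i) A tail with $\sigma_0\in I$ has $\rho_0\in(0,1/h)$. An excursion with $\sigma_0,\tilde\sigma_0\in I$ has $\rho_0,\tilde\rho_0\in(0,1/h)$.

(ii) Up to changes of sign, every standing wave consists of a reversed tail, finitely many excursions and a tail. All of them are admissible.
\end{prop}
\begin{proof}
(i) The upper bounds follow from Lemma~\ref{escape}. They imply
\[
-b(t_e)=\frac{m\tilde\sigma_0}{1-\tilde\rho_0\tilde\sigma_0}\le\frac{mh}{h^2-1}\le\frac{m+1}{m+2},
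\]
so $\rho_0>0$ by Lemma~\ref{lower}. The same argument applies to $\tilde\rho_0$. On tails, $\rho>0$ throughout.

(ii) A solution tending to $(1,1)$ has $\rho\to r$ if $t\to+\infty$, and $\rho\to1/r$ if $t\to-\infty$. By \eqref{mono}, $u$ must therefore vanish somewhere. It has finitely many zeros $t_0<\dots<t_N$, since it is analytic.

We claim that $|\rho(t_i)|<1$ when the sign is chosen so that $u>0$ just after $t_i$. For $i=N$ this follows from \eqref{mono}. Assume it for $i$. If $u$ does not change sign at $t_i$, \eqref{mono} gives it for $i-1$. Otherwise take $u>0$ on $(t_{i-1},t_i)$, so that $|\sigma(t_i)|>1$. If $|\rho(t_{i-1})|\ge1$, the reverse of this piece is a departure that returns to $u=0$ no later than it turns. Lemma~\ref{decay} excludes this, and the claim follows.

The claim also holds for the reversed wave. Hence $u$ changes sign at each zero, and each zero is the start of a departure, with data $(\rho_i,\sigma_i)\in(-1,1)^2$.

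Apply Lemma~\ref{escape}(ii) to the wave and to its reverse. As $1/\rho=\sigma+m/b$ at $u=0$, we get $\rho_i,\sigma_i<1/H$. We also get $b\le mh/(h^2-1)$ at the start of each departure: either $b\le0$, or $\sigma_i<0$, or $\rho_i,\sigma_i\in I$. Lemma~\ref{lower} now shows that all $\rho_i$ are positive, and by reversal so are all $\sigma_i$. Lemma~\ref{escape}(ii) then gives $\rho_i,\sigma_i<1/h$.
\end{proof}

\section{Transversality}\label{cones}

In this section we fix an admissible excursion or tail with letter $n$. Its \emph{first half} is the part where $\chi\le\chi_c:=(n-1)\pi/2$. By \eqref{h}, $\sigma'(0)\ge m^2/h^2>0$. We first describe the shape of the solution.

\begin{lem}\label{shape}
We have $\chi'>0$ throughout. If $n=1$, then $\rho'<0$ wherever $\rho$ is finite, and $p>0$ on the first half. If $n\ge2$, each time $t$ of the first half is of one of the following types:
\begin{itemize}
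\item[(I)] $\chi\le\pi/4$, and $0<\rho\le1$ on $[0,t]$;
\item[(II)] $\pi/4\le\chi\le3\pi/4$, $\eta_+>0$, $\eta_1\ge0$ and $p\le0$;
\item[(III)] the state is small.
\end{itemize}
\end{lem}
\begin{proof}
Let $n=1$. Then $0<\sigma<\infty$ inside the excursion. On the initial interval where $\rho>0$ we have $u'>0$, so $\rho''=2mu'\rho>0$ at zeros of $\rho'$. Since $\rho$ has to reach $0$, it follows that $\rho'<0$ there. By reversal, $\rho'<0$ everywhere. Where $\rho<0$, the product $|\rho\sigma|$ increases, so $u'$ changes sign only once. As $\sigma''=2mu'\sigma$ at zeros of $\sigma'$, and $\chi'>0$ at both ends, we get $\sigma'>0$. A first zero of $p$ would have $a>0$ and $\rho\sigma=1$. It would thus have $0<\rho<1$ and $\sigma>1$, and lie outside the first half.

If $n$ is even or infinite, the list of types follows from $\eta_1>|\eta_2|$ and from Lemma~\ref{decay}, applied to the solution and, for finite $n$, to its reverse. The same lemma gives the list for odd $n\ge3$ when $\chi(t_*)\ge3\pi/4$.

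In the remaining case we show that the state is small wherever $-1\le\rho\le0$. The reverse solution turns at an angle larger than $5\pi/4$, and $\chi'\le2$ at small states. Since $\zeta_s=(1+r)|\eta|$ when $\rho=-1$, \eqref{dec} gives
\[
|\eta(t_*)|\le\frac{\ep}3\sqrt{\frac{\nu_0-1}{\nu_0+1}}\;e^{-\pi(\lambda-1)/4}.
\]
Follow the solution backward from $t_*$ while it is small and $\rho\le0$. This takes a time at most $\int_0^1dy/(1+3.6y)<0.43$. By \eqref{eta}, the quantity $Q=|\eta|^2-(\nu_0+0.2)\eta_+\eta_-$ satisfies $Q'\ge-2Q$ there. Hence
\[
|\eta|\le e^{0.43}\sqrt{\nu_0+1.2}\;|\eta(t_*)|\le1.61\sqrt{\nu_0-1}\,e^{-\pi(\lambda-1)/4}\,\frac{\ep}3 .
\]
The factor in front of $\ep/3$ decreases with $\nu_0$ and is less than $0.91$ at $\nu_0=2$. So the state stays small.

Finally, a first zero of $\chi'$ cannot be of type (I), since $\chi''=mu'\cos2\chi>0$ there. Types (II) and (III) are excluded by Lemma~\ref{basic}(i) and \eqref{small}. Reversal covers the second half.
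\end{proof}

On an excursion, \eqref{letter} means $\chi\in\pi\mathbb Z$. So the two definitions of a letter agree.

The next lemma bounds the amplitude at $\chi=0$ in terms of the angular speed $c:=\chi'_\Sigma=1+mu_\Sigma-s$.

\begin{lem}\label{Sigma}
Suppose that $\chi=0$ is reached at a time $t_\Sigma\le t_*$, so that $0<c\le2$.
\begin{itemize}
\item[(i)] If $n=1$, then $2mz_\Sigma\le5.2\,c^{3/2}$.
\item[(ii)] If $\rho_\Sigma>0$, then $ma_\Sigma\le5.2\,c^{3/2}$ and $mu_\Sigma>1/2$.
\end{itemize}
\end{lem}
\begin{proof}
Recall that $\sigma_0\le1/2$. Let $w$ be the minimum of $u'$ for $1/2\le\sigma\le1$, and let $k=\log\sigma$, so that $k'=2\kappa+2\cosh k$. Put $k_1=0.49\sqrt c<\log2$ and $\delta=2(\cosh k_1-1)\le0.253\,c$.

For $-k_1\le k\le0$ we have $k'\le2c+\delta$. So $2\kappa$ increases by at least $2mwk_1/(2c+\delta)$ on this range. It increases by at most $2c+\delta$, because $k'>0$ at the start. Hence
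\[
mw\le\frac{(2c+\delta)^2}{2k_1}\le5.2\,c^{3/2}.
\]

(i) For $\sigma\ge1/2$ we have $\rho\le\rho_0\le\sigma$, so $q\ge0$ and $u''=-4(q+mup)\le0$. Thus $w=u'_\Sigma=2z_\Sigma$.

(ii) Here $u'\ge a$, so it suffices to show that $a'/a=\rho-\sigma-2mu\le0$ for $\sigma\ge1/2$. This is clear if $mu\ge1/4$. Otherwise $\sigma'>0$ forces $s<3/2$. At all earlier times we then have $\rho'\le2\nu-2\le3/2<2mu'$, and so $\rho\le1/2+2mu$.

If $mu_\Sigma\le1/2$, then $u'\ge3m/4$ and $k'\le2mu+1/2$ for $1/2\le\sigma\le1$. Integration gives $\log2\le2/3$, which is false.
\end{proof}

We now turn to the linearized flow, and denote variations by a dot. On the section $u=0$, at points of $I^2$, define the cone
\[
C=\big\{(\dot\rho,\dot\sigma):\ (1-\sigma^2)\dot\rho\ge(1-\rho^2)\dot\sigma,\ \ (1+\sigma^2-2s\sigma)\dot\rho+(1+\rho^2-2s\rho)\dot\sigma\ge0\big\}.
\]
It contains $(1,0)$, and $\dot\rho>0$ on $C\setminus\{0\}$. Let $C^*$ be obtained by reversing the first inequality. Reversal of time combined with the change of sign exchanges $\rho$ with $\sigma$, and $C$ with $C^*$. The four cones $\pm C,\pm C^*$ tile the plane.

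Variations are taken modulo the direction of the flow. As $\chi'>0$, we can normalize them by $\dot\chi=0$. For $\chi<\pi/4$ we use the coordinates $(\varphi,\psi)=(\dot u,\dot b)$, which satisfy
\begin{equation}\label{var1}
\varphi'=-2m\Big(u+\frac{\sigma u'}{\sigma'}\Big)\varphi+2\sigma\psi,\qquad
\psi'=2m\Big(u-\frac{\sigma b'}{\sigma'}\Big)\varphi+2(s-\sigma)\psi .
\end{equation}
For $\chi\ge0$ we also use $(\dot\eta_1,\dot\eta_2)$, with $2mu\varphi=\dot\eta_1\sin\chi-\dot\eta_2\cos\chi$. Differentiating $d\eta/d\chi=\eta'/\chi'$ gives $\dot\eta_i'=\sum_jc_{ij}\dot\eta_j$, where
\begin{equation}\label{var2}
\begin{aligned}
c_{21}&=-(\nu-1)+\frac{2p\sin^2\chi+(s-1)\eta_1\sin\chi\cos2\chi}{u\chi'},\\
c_{12}&=-(\nu+1)+\frac{2p\cos^2\chi-(s+1)\eta_2\cos\chi\cos2\chi}{u\chi'} .
\end{aligned}
\end{equation}
By \eqref{small}, both coefficients are negative at small states.

One edge of $C$ is the ray through $(\varphi,\psi)=(1,0)$. Let $K$ be the variation with this initial value.

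\begin{lem}\label{upper}
On the first half, $K$ has $\varphi>0$ and $\psi\ge0$ as long as $\chi<\pi/4$. If $n=1$, the variation of $\arctan\rho$ given by $K$ is positive at $\chi=0$.
\end{lem}
\begin{proof}
Put $M=u'\psi-b'\varphi$. Then
\[
\psi'=2\Big(s-\sigma-\frac{m\sigma u'}{\sigma'}\Big)\psi+2mu\varphi+\frac{2m\sigma}{\sigma'}M,\qquad
M'=2(s-\sigma-mu)M+2b\sigma'(\varphi+\psi).
\]
While $b\ge0$, the system for $(\varphi,\psi,M)$ is cooperative. Initially $M=-b'=a(1+\rho\sigma-2s\rho)\ge0$. So $\varphi,\psi>0$ for $t>0$ in this range.

After $b$ has changed sign, it suffices by \eqref{var1} to know that $\sigma b'\le u\sigma'$. If $n=1$, then $b'=2(s-\sigma)b-2p<0$. If $n\ge2$, the state is small, and $\sigma b'\le\sigma|\eta|\le u\sigma'$.

Let $n=1$. The variation of $\arctan\rho$ is a positive multiple of $p\psi+mub\varphi$, so it is positive while $b\ge0$. It solves a scalar linear equation with source
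\[
\frac{2m(\rho\sigma'-\sigma\rho')}{\sigma'(1+\rho^2)}\,\varphi .
\]
By Lemma~\ref{shape} the source is positive for $0\le\rho\le\infty$. For $\rho<0$ put $l=\log|\rho|$ and $k=\log\sigma\le0$. The source has the sign of
\[
l'-k'=4s+2\cosh l-2\cosh k ,
\]
which is positive at first. At a zero we would have $l>k$, and its derivative would be $2k'(\sinh l-\sinh k)>0$. So it stays positive.
\end{proof}

The other edge of $C$ is controlled by a moving line $L=0$. Put
\[
\ell=\nu_0+\lambda-h=m\Big(1+\frac{2s}{\lambda+h-s}\Big)\in(m,2m),\qquad G=h+\ell u .
\]
Let $\varrho=\min(\rho,1/G)$, except that $\varrho=-1$ for $t\ge t_*$ when $n$ is odd. Define
\[
L=\begin{cases}(1-\sigma^2)\Big[\psi+\Big(1-\dfrac{2s\varrho}{1+\varrho\sigma}\Big)\varphi\Big]+\sigma'\varphi,&\chi<0,\\[1ex]
-\dot\eta_2,&\chi\ge0 .\end{cases}
\]
In the first expression the coefficient of $\varphi$ is positive, since $\varrho\le1/(2s)$. At $\chi=0$ both expressions become positive multiples of $\varphi$. At $t=0$ we have $\varrho=\rho$, and $L\ge0$ is the first inequality in the definition of $C$. Let $\mathbf e$ be the ray of the line $L=0$ on which $\psi>0$ for $\chi\le0$, and $\dot\eta_1>0$ for $\chi\ge0$. It depends continuously on $t$.

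\begin{lem}\label{barrier}
On the first half, except at isolated times, a variation lying on $\mathbf e$ has $L'>0$.
\end{lem}
\begin{proof}
First let $\chi<0$, so that $\varphi<0$ on $\mathbf e$. Write $\mu=2s\varrho/(1+\varrho\sigma)$. When $L=0$, \eqref{var1} gives
\[
\frac{L'}{-\varphi}=4\sigma'(s-\mu\sigma)+(1-\sigma^2)\Big[\mu'+2(1-\mu)(s-\mu\sigma)-2mu\mu+\frac{2m\sigma(2sb-\mu u')}{\sigma'}\Big].
\]
The right side equals $2s(1-\sigma^2)(1+\varrho\sigma)^{-2}\Delta$, where
\[
\Delta=\varrho'-(2\nu\varrho-1-\varrho^2)+\frac{2\sigma'(1-\varrho^2)}{1-\sigma^2}+\frac{2m\sigma(1+\varrho\sigma)(b-\varrho a)}{\sigma'} .
\]
Where $\varrho=\rho$, only the third term remains, and $\Delta>0$. There are two other cases.

\smallskip\noindent\textbf{Case 1: $\varrho=-1$.} We need
\[
\frac{m\sigma(1-\sigma)|a+b|}{\sigma'}<\nu+1 .
\]
If $n\ge3$, the state is small and $|a+b|\le\sqrt2|\eta|$, so \eqref{small} suffices. If $n=1$, the reverse excursion reaches $\tilde\chi=0$ before it turns, and we let $c$ refer to it. The factors of $|a+b|=\tilde\alpha(1+\tilde\rho)$ both decrease along the reverse excursion, by Lemmas~\ref{basic}(ii) and \ref{shape}. So $|a+b|\le2\tilde z_\Sigma$. Also $u\ge\tilde u_\Sigma$, whence
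\[
\sigma'\ge(1-\sigma)^2+2\sigma c\ge2(1-\sigma)\sqrt{2\sigma c}.
\]
By Lemma~\ref{Sigma}(i), the quotient to be estimated is at most $1.84\,c<c+2\le\nu+1$.

\smallskip\noindent\textbf{Case 2: $\varrho=1/G$.} Here $y:=Gb-a\ge0$, and $\rho$ has been positive since $t=0$. We have
\[
u'=2p\,\frac{G+\sigma}{G-\sigma}+\frac{2\sigma y}{G-\sigma},\qquad
P:=G^2+1-2\nu G=(1-u)\big(m^2+\ell(2m-\ell)u\big).
\]
The terms containing $y$ contribute non-negatively to $\Delta$, since
$m(G^2-\sigma^2)\ge m(3+4mu)\ge\ell\sigma'$. Therefore
\begin{equation}\label{GD}
G^2\Delta\ge P+\frac{2\sigma'(G^2-1)}{1-\sigma^2}-2\ell p\,\frac{G+\sigma}{G-\sigma}.
\end{equation}
For $u\ge1$ this is positive, because $P\ge2\ell p$ and $p\le0$.

For $u<1$ we claim that $\sigma'\ge2mp/h^2$. When $\sigma\le1/h$, this follows from $\sigma'\ge m^2/h^2$. When $\sigma\ge1/h$, the inequality is preserved, because $u'\ge2p$ gives $(\sigma'/p)'\ge-2s\,\sigma'/p+4m\sigma$. In addition, $P\ge2mp/(1+u)$ and $2(G^2-h^2)/h^2\ge u$. Inserting these bounds in \eqref{GD}, we obtain
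\[
\frac{G^2\Delta}{2mp}\ge\frac{2-2/h^2}{1-\sigma^2}+1-\frac\ell m\,\frac{h+\sigma}{h-\sigma},
\]
which is positive by \eqref{A6}.

\smallskip
Now let $\chi>0$. We must show that $c_{21}<0$. For types (II) and (III) this is immediate from \eqref{var2}. For type (I) it is equivalent to
\begin{equation}\label{c21}
(\nu-1)u>\frac{p(\sigma-1)^2+s_1(\sigma-1)(1+\rho)\alpha}{\sigma'},\qquad s_1:=s-1 .
\end{equation}
We have $u\ge u_\Sigma$, $\alpha\le a_\Sigma$, $2p\le a_\Sigma/\sigma$ and $\sigma'\ge2(\sigma-1)\sqrt{2\sigma c}$. Also $(\sigma-1)\sigma^{-3/2}\le0.385$. By Lemma~\ref{Sigma}(ii), the right side of \eqref{c21} is at most $(0.355\,c+3.68\,cs_1)/m$. The left side is at least $(c+2s_1)(c+s_1)/m$. Since $c+s_1=mu_\Sigma>1/2$, we have $0.355\,c\le0.71\,c(c+s_1)$. The difference of the two sides is thus at least
\[
(0.29\,c^2-1.39\,cs_1+2s_1^2)/m>0 . \qedhere
\]
\end{proof}

\begin{prop}\label{cone}
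Consider a variation that starts in $C\setminus\{0\}$, or that lies on $\mathbf e$ at some time with $\chi<\chi_c$. It has $L>0$ on the rest of the first half. Moreover:
\begin{itemize}
\item[(i)] if $n=1$, the variations of $u$ and of $\arctan\rho$ are both positive at $\chi_c$;
\item[(ii)] if $2\le n<\infty$, then $\dot\eta_1>0>\dot\eta_2$ at $\chi_c$;
\item[(iii)] if $n=\infty$, then $\dot\eta_1>0>\dot\eta_2$ for $\chi\ge\pi/2$, and the variation is not tangent to the stable manifold.
\end{itemize}
The linearized passage along an admissible excursion, followed by the change of sign, maps $C\setminus\{0\}$ into the interior of $C$ or of $-C$.
\end{prop}
\begin{proof}
At $t=0$, $C$ is the sector between $\mathbf e$ and $K$. By Lemmas~\ref{upper} and \ref{barrier}, $L(K)>0$ for $\chi\le\pi/4$, and the sector between $\mathbf e$ and $K$ is forward invariant. This gives (i).

At $\chi=\pi/4$ the sector lies in $\{\dot\eta_2\le0,\ \varphi\ge0\}$. This set is invariant for $\pi/4\le\chi\le3\pi/4$, because on its second edge $\dot\eta=-(\cos\chi,\sin\chi)$ we have $\varphi'=-\cos2\chi$, which is positive inside that range. For $\pi/2\le\chi\le3\pi/4$ it is contained in the quadrant $\dot\eta_1\ge0\ge\dot\eta_2$. For $\chi\ge3\pi/4$ the state is small, so $c_{12},c_{21}<0$ and the open quadrant is invariant. This gives (ii).

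On a tail, the variational system converges exponentially to \eqref{eta} with $u=1$. Its stable and unstable directions are
\begin{equation}\label{dirs}
(A,1)\quad\text{and}\quad(A,-1),\qquad A=\sqrt{(\nu_0+1)/(\nu_0-1)} .
\end{equation}
A variation that stays in the quadrant grows, and its direction tends to $(A,-1)$. This gives (iii).

Finally, reversal at $\chi_c$ changes the sign of the product of the two variations in (i), and likewise in (ii). Apply (i) or (ii) to the reverse excursion. It follows that no non-zero variation can start in $\pm C$ and end in $\pm C^*$.
\end{proof}

\section{Construction and uniqueness of multi-front waves}\label{construction}

We first solve the problem between two zeros.

\begin{lem}\label{F}
(i) For each $\sigma_0\in I$ there is exactly one tail, with $\rho_0=F_\infty(\sigma_0)$.

(ii) For each $n\ge1$ and $\sigma_0,\tilde\sigma_0\in I$ there is exactly one excursion with letter $n$ and these data. It has $\rho_0=F_n(\sigma_0,\tilde\sigma_0)$ and $\tilde\rho_0=F_n(\tilde\sigma_0,\sigma_0)$.

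The functions $F_\infty$ and $F_n$ are $C^1$ and take values in $(0,1/h)$.
\end{lem}
\begin{proof}
(i) Fix $\sigma_0$. Let $J_\pm$ be the set of $\rho_0\in(-1,1)$ for which the departure turns at $\rho=\pm1$. These sets are open, and $J_\pm$ contains all values close to $\pm1$. The remaining values give tails, which are admissible by Proposition~\ref{box}.

In the coordinates $(\chi,\rho,|\eta|)$ the flow near $u=1$ extends smoothly to $|\eta|=0$. There $\rho=r$ is a hyperbolic periodic orbit. Its stable manifold is that of the equilibrium, and its two unstable branches lead to $\rho=\pm1$. By Proposition~\ref{cone}(iii), the variation $\dot\rho_0=1$ along a tail is transversal to the stable manifold and points to the side of larger $\rho$. So each tail has $J_-$ immediately to its left and $J_+$ immediately to its right. Hence there is exactly one, and $J_\pm$ are intervals.

(ii) Take the sign $-$ if $n$ is odd and $+$ if $n$ is even. The turning section $\{\rho=\pm1,\ \eta_+>0,\ u\ge0\}$ has coordinates $(\chi,|\eta|)$. It is the subset of the half-plane $|\eta|>0$ given by
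\[
|\eta|\cos\chi\le m\quad(n\text{ odd}),\qquad -|\eta|\sin\chi\le m\quad(n\text{ even}).
\]
Let $\rho_0$ run through $J_\pm$ from $\pm1$ to $F_\infty(\sigma_0)$. The turning point describes a curve that starts on the boundary $u=0$, at the angle $\chi(0)<0$. By Lemma~\ref{decay} the curve then stays in the interior, and it tends to $\chi=+\infty$ with $|\eta|$ bounded.

Reflect the corresponding curve for $\tilde\sigma_0$ by $\chi\mapsto(n-1)\pi-\chi$. The reflected curve starts at a positive angle and tends to $\chi=-\infty$. The excursions we are looking for are the intersections of the two curves. Extend each curve from its starting point by a vertical ray to $|\eta|=\infty$. These rays lie outside the section and create no intersections. The ends of the extended curves are interlaced, so their algebraic intersection number is $\pm1$.

Every intersection is an admissible excursion, by Proposition~\ref{box}. Transport the two tangent vectors to $\chi_c$. By Proposition~\ref{cone} they lie in two adjacent open quadrants that depend only on $n$. The flow preserves orientation and crosses the turning section in a fixed direction. So all intersections are transversal and have the same sign, and there is exactly one. Regularity follows from the implicit function theorem.
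\end{proof}

\noindent\textbf{Proof of Theorem~\ref{main}.}
Part (a) follows from Proposition~\ref{box} and Lemma~\ref{shape}. By Proposition~\ref{box} and Lemma~\ref{F}, the waves with word $(n_1,\dots,n_N)$ and a given limit at $-\infty$ correspond bijectively to the solutions $(\rho_i,\sigma_i)\in I^2$, $0\le i\le N$, of
\begin{gather*}
\sigma_0=F_\infty(\rho_0),\qquad \rho_N=F_\infty(\sigma_N),\\
\rho_{i-1}=F_{n_i}(\sigma_{i-1},\rho_i),\qquad \sigma_i=F_{n_i}(\rho_i,\sigma_{i-1})\qquad(1\le i\le N).
\end{gather*}
Call a $C^1$ function $f:I\to I$ \emph{horizontal} if $(1,f')\in C$ along its graph. By Proposition~\ref{cone}(iii) and reversal, $f_0=F_\infty$ is horizontal.

Suppose that the equations preceding the $i$-th excursion have been reduced to $\sigma_{i-1}=f_{i-1}(\rho_{i-1})$, with $f_{i-1}$ horizontal. Write $F=F_{n_i}$, and for given $\rho_i$ consider
\begin{equation}\label{graph}
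\rho-F(f_{i-1}(\rho),\rho_i)=0 .
\end{equation}
At a solution, the vector $(\partial_1F,1)$ is carried to a vector with $\dot\rho_i=0$. By Proposition~\ref{cone} it does not belong to $\pm C$. Since $(1,\theta f_{i-1}')\in C$ for $0\le\theta\le1$, the number $1-\theta\,\partial_1F\,f_{i-1}'$ never vanishes, and so it is positive.

The left side of \eqref{graph} is thus negative at $0$, positive at $1/h$, and has positive derivative at each zero. It has exactly one zero $\rho_{i-1}$, which is a $C^1$ function of $\rho_i$. We obtain $\sigma_i=f_i(\rho_i)$, and $f_i$ is horizontal by Proposition~\ref{cone}.

The same argument, with Proposition~\ref{cone}(iii), shows that $\rho-F_\infty(f_N(\rho))$ has exactly one zero, and that this zero is simple. This proves (b). The graphs $\sigma=f_N(\rho)$ and $\rho=F_\infty(\sigma)$ are the traces of the unstable and stable manifolds on the section $u=0$. They cross transversally, which proves (c).\qed

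\section{Stability}\label{stab}

Fix a standing wave. Let $\Phi$ be a solution of the linearized system that is tangent to the unstable manifold and independent of the translation mode. Let
\[
D=u'\dot z-z'\dot u
\]
be evaluated on $\Phi$. Note that $(u',z')=2s(u_x,-q)$ never vanishes.

\begin{lem}\label{conj}
The zeros of $D$ are simple, and their number is the Morse index.
\end{lem}
\begin{proof}
At a zero of $D$ we may add a multiple of the translation mode to $\Phi$ so that $\dot u=\dot z=0$. Then $\dot\chi\ne0$ and
\begin{equation}\label{cross}
D'=-2s(u'^2+4q^2)\dot\chi .
\end{equation}
On $H^1_0(-\infty,X)$ consider the quadratic form
\[
Q_X(f)=\max_{w\in H^1(-\infty,X)}\int_{-\infty}^X\big(s^2f_x^2+Vf^2+2fw-w_x^2-w^2\big)\,dx .
\]
If $f$ is extended by zero, $Q_X(f)$ decreases to $\langle\mathcal Af,f\rangle$ as $X\to\infty$. Hence the index of $Q_X$ equals the Morse index for large $X$. Since $V\to m^2-1>0$ at infinity, the essential spectrum is positive, and $Q_X>0$ for $X$ near $-\infty$.

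The eigenvalues of $Q_X$ are continuous and non-increasing in $X$. The kernel consists of the linearized solutions that decay at $-\infty$ and have $\dot u=\dot z=0$ at $X$. It has dimension one at the zeros of $D$ and is trivial elsewhere. So the index increases by one at each zero.
\end{proof}

\noindent\textbf{Proof of Theorem~\ref{index}.}
We work in the plane of variations modulo the flow. Let $\mathbf w$ be the vector $\dot u=\dot z=0$, $\dot\chi=1$. The zeros of $D$ are the times at which the lines of $\Phi$ and $\mathbf w$ coincide. By \eqref{cross}, these lines always cross in the same sense.

The lines $L=0$ on first halves, together with their images under reversal, form a continuous line field $\mathcal L$ along the whole wave. Solutions cross $\mathcal L$ in one sense, and we measure angles from $\mathcal L$ in this sense. By Proposition~\ref{cone}, applied in both directions of time, $\Phi$ never lies on $\mathcal L$. Its angle therefore stays in $(0,\pi)$. It remains to follow the angle of $\mathbf w$.

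On a first half, normalize $\mathbf w$ by $\dot\chi=0$. For $\chi<0$, its component $\varphi$ has the sign of $-u'$, and $L(\mathbf w)$ is a positive multiple of
\begin{equation}\label{w1}
-\frac{u'}{1+\sigma^2}-\frac{s(1-\sigma^2)(b-\varrho a)}{(1+\varrho\sigma)\sigma'} .
\end{equation}
For $\chi\ge0$ its components are given by
\begin{equation}\label{w2}
\chi'\dot\eta_1=(\nu-\kappa\cos2\chi)\eta_2-\kappa\sin2\chi\,\eta_1,\qquad
\chi'\dot\eta_2=(\nu+\kappa\cos2\chi)\eta_1-\kappa\sin2\chi\,\eta_2 .
\end{equation}
If $n\ge2$, then $mu\ge1/2$ for $\chi\ge0$, and so $\nu+\kappa\cos2\chi=\nu-1+\chi'>|\kappa|$.

For even letters and tails, $\eta_1>|\eta_2|$. Hence $L(\mathbf w)<0$, and $\mathbf w$ never meets $\mathcal L$.

For an odd letter, $L(\mathbf w)<0$ at $t=0$. Whenever $L(\mathbf w)=0$, the vector $\mathbf w$ lies on $\mathbf e$ and not on $-\mathbf e$. Indeed, \eqref{w1} can vanish only if $\varrho=-1$, $a+b<0$ and $u'>0$. In \eqref{w2}, $\dot\eta_2=0$ makes $\dot\eta_1$ a positive multiple of $(\nu^2-\kappa^2)\eta_2>0$. At $\chi_c\in\pi\mathbb Z$, $L(\mathbf w)$ has the sign of $-\eta_1$, and this sign is opposite for the reverse excursion. So the two halves together contribute exactly one net passage of $\mathbf w$ through $\mathcal L$, in the positive sense.

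Finally we compare the two lines far out in the tails, at points with $\chi\in\pi\mathbb Z$, choosing the sign so that $u\to1$. At both ends, the line of $\Phi$ tends to that of $(A,-1)$, with $A$ as in \eqref{dirs}. By \eqref{w2}, the line of $\mathbf w$ tends to that of $(s,mA)$ at $+\infty$, and to that of $(s,-mA)$ at $-\infty$. The inequality $mA^2>s$ is equivalent to $1+\kappa_0>0$. So at both ends the angle of $\mathbf w$, taken in $(0,\pi)$, exceeds that of $\Phi$. The number of zeros of $D$ is therefore the number of odd letters, and Lemma~\ref{conj} gives the index formula.

The passage from the index to the spectrum is a familiar argument for skew-gradient systems; compare \cite{Y,CH}. Let $\hat\tau=\tau/\gamma^2$. After rescaling, the eigenvalue problem for \eqref{FN} is
\[
\Lambda f=s^2f_{xx}-Vf-w,\qquad \hat\tau\Lambda w=w_{xx}-w+f .
\]
Its essential spectrum lies in a half-plane $\operatorname{Re}\Lambda\le-\delta<0$, since $V(\pm\infty)>0$. A number $\Lambda\ge0$ is an eigenvalue exactly when
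\[
\mathcal A(\Lambda)=\Lambda-s^2\partial_x^2+V+(1+\hat\tau\Lambda-\partial_x^2)^{-1}
\]
has a kernel. This operator is positive for large $\Lambda$. Hence a positive Morse index produces a positive eigenvalue, for every $\tau$.

Now let $\hat\tau<1$ and let the index be zero. If $\operatorname{Re}\Lambda\ge0$, the equations give $\|w\|\le\|f\|$ and $(\|f\|^2-\hat\tau\|w\|^2)\operatorname{Im}\Lambda=0$, with $L^2$ norms. So $\Lambda$ is real. For $\Lambda\ge0$ we have $d\mathcal A/d\Lambda\ge1-\hat\tau>0$. With Theorem~\ref{main}(c), this shows that $\Lambda=0$ and that this eigenvalue is algebraically simple.

For semilinear parabolic systems, a wave with spectrum in the open right half-plane is unstable. A wave whose spectrum, apart from a simple translation eigenvalue, lies in a half-plane $\operatorname{Re}\Lambda\le-\delta<0$ is exponentially stable with asymptotic phase \cite[Sections 5.1 and 5.4]{He}. This completes the proof.\qed

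\medskip\noindent\textbf{Proof of Corollary~\ref{stable}.}
It suffices to show that $u=1$ exactly $n$ times on an excursion with even letter $n$. There $\vartheta=\arg\eta$ lies in $(-\pi/4,\pi/4)$, and $2p=|\eta|\sin(\vartheta-\chi)$. At zeros of $p$ we have $(\vartheta-\chi)'=-2m\cos2\vartheta<0$. The angle $\vartheta-\chi$ starts in $(0,\pi)$ and ends in $(-n\pi,-(n-1)\pi)$. So $p$ has exactly $n$ zeros.\qed

\section{Appendix}

We prove the numerical inequalities used above, under assumption \eqref{H}. First,
\begin{equation}\label{A0}
E\ge14.8\,e^{1.5(m-1)} .
\end{equation}
If $\kappa_0\ge0$, this follows from $T\ge\pi/2$ and $\lambda\ge\sqrt3+m-1$. If $\kappa_0=-k<0$, then $\lambda\ge\sqrt{(2+k)^2-1}+2(m-1)$, and Jensen's inequality gives $T\ge(\pi/2)/(1+2k/\pi)$. The concave function $\frac\pi2\sqrt{(2+k)^2-1}-2.7(1+2k/\pi)$ is positive at $k=0$ and $k=1$. As $T\ge1$, we get $\lambda T\ge2.7+2(m-1)$.

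Next, $1/r-g_0=2ms/(\lambda+h-s)\ge1/2$. Hence $1/g_0-r\ge r^2/2\ge1/(8(2m+1)^2)$, and \eqref{A0} gives
\begin{equation}\label{A1}
E^2(1/g_0-r)>1 .
\end{equation}

We also have
\begin{equation}\label{A2}
(1+r)g_0\sqrt{1+(h+2m/3)^2}<sE .
\end{equation}
Indeed, $g_0\le2\nu_0-1\le1/r$ gives $(1+r)g_0\le2\nu_0$. By \eqref{h}, the left side divided by $s$ is then at most $2(1+m/s)(2s+5m/3-0.8)$. This is convex in $s$, so it suffices to consider $s=1$ and $s=m+1$. At $m=1$ the two values are at most $14.6$, and their logarithmic derivatives in $m$ are less than $1.5$.

For $s-1\le mu\le m$ and $g=h+mu$,
\begin{equation}\label{A3}
m(1-u^2)\frac g{g-1}\le0.17\,\ep E .
\end{equation}
The left side decreases with $u$. If $m\le s$, it is at most $\ep\min(s,2)(3s-1)/(3s-2)\le2.5\,\ep$, and \eqref{A0} applies. If $m\ge s$, it is at most $m+1$. In this case $\omega^2:=1-\kappa_0^2\le m\ep$, and
\[
E\ge e^{\pi\lambda/(2\omega)}\ge e^{\pi\lambda/2}/\omega^2\ge7.5\,m(m+1)/\omega^2\ge7.5\,(m+1)/\ep .
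\]

For $0\le k\le\log H$,
\begin{equation}\label{A4}
\cosh k\le s(1+k).
\end{equation}
This is clear if $H\le5/2$. Otherwise $H<3s$ gives $\cosh\log H\le0.58H<s(1+\log H)$, and convexity covers the smaller values of $k$.

With $\Theta=\big(1+\frac4{2m-1}+\frac2m\big)^{-1}$,
\begin{equation}\label{A5}
\frac sm\Big[\log\big(m+\tfrac12\big)+2\min(0.43,\Theta)\Big]>\frac{m+1}{m+2}.
\end{equation}
The bracket is concave and increasing in $m$. It exceeds $0.69$ at $m=1$ and $1.51$ at $m=2$. On $[1,2]$ it therefore exceeds the convex function $m(m+1)/(m+2)$, whose end values are $2/3$ and $3/2$. For $m\ge2$ use $s>m-1$ and $1.51(m-1)(m+2)>m(m+1)$.

Finally, for $0\le\sigma\le1$,
\begin{equation}\label{A6}
(1-\sigma^2)\Big(\frac\ell m\,\frac{h+\sigma}{h-\sigma}-1\Big)<2-\frac2{h^2}.
\end{equation}
If $h\ge2.3$, the right side exceeds $1.6$. Since $\ell<2m$, the left side is at most $(1-\sigma^2)(2.3+3\sigma)/(2.3-\sigma)<1.6$. If $h\le2.3$, then $s\le1.15$, and so $\ell/m\le1+2/(1+\sqrt{1+2/s})\le1.76$. The left side is then at most $(1-\sigma^2)(1.52+2.76\sigma)/(2-\sigma)<1.5\le2-2/h^2$. The two bounds on rational functions amount to the positivity of
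\[
3\sigma^3+2.3\sigma^2-4.6\sigma+1.38\quad\text{and}\quad2.76\sigma^3+1.52\sigma^2-4.26\sigma+1.48
\]
on $[0,1]$. Both cubics are convex there, and their tangents at $0.5$ and $0.55$, respectively, are positive on $[0,1]$.

\begin{thebibliography}{99}
\bibitem{AT} C.~J.~Amick and J.~F.~Toland, Homoclinic orbits in the dynamic phase-space analogy of an elastic strut, European J. Appl. Math. 3 (1992), 97--114.
\bibitem{vdB} J.~B.~van den Berg, The phase-plane picture for a class of fourth-order conservative differential equations, J. Differential Equations 161 (2000), 110--153.
\bibitem{BS} B.~Buffoni and \'E.~S\'er\'e, A global condition for quasi-random behavior in a class of conservative systems, Comm. Pure Appl. Math. 49 (1996), 285--305.
\bibitem{CH} C.-N.~Chen and X.~Hu, Stability analysis for standing pulse solutions to FitzHugh-Nagumo equations, Calc. Var. Partial Differential Equations 49 (2014), 827--845.
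\bibitem{CKM} C.-N.~Chen, S.-Y.~Kung and Y.~Morita, Planar standing wavefronts in the FitzHugh-Nagumo equations, SIAM J. Math. Anal. 46 (2014), 657--690.
\bibitem{CS} C.-N.~Chen and \'E.~S\'er\'e, Multiple front standing waves in the FitzHugh-Nagumo equations, arXiv:1804.01727.
\bibitem{D} R.~L.~Devaney, Homoclinic orbits in Hamiltonian systems, J. Differential Equations 21 (1976), 431--438.
\bibitem{He} D.~Henry, Geometric Theory of Semilinear Parabolic Equations, Lecture Notes in Math. 840, Springer, 1981.
\bibitem{KKV} W.~D.~Kalies, J.~Kwapisz and R.~C.~A.~M.~VanderVorst, Homotopy classes for stable connections between Hamiltonian saddle-focus equilibria, Comm. Math. Phys. 193 (1998), 337--371.
\bibitem{KKVV} W.~D.~Kalies, J.~Kwapisz, J.~B.~VandenBerg and R.~C.~A.~M.~VanderVorst, Homotopy classes for stable periodic and chaotic patterns in fourth-order Hamiltonian systems, Comm. Math. Phys. 214 (2000), 573--592.
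\bibitem{LXY} J.~Li, Q.~Xing and R.~Yang, Instability of the standing pulse in skew-gradient systems and its application to FitzHugh-Nagumo type systems, arXiv:2504.11211.
\bibitem{M} J.~Moser, Stable and Random Motions in Dynamical Systems, Princeton University Press, 1973.
\bibitem{PT} L.~A.~Peletier and W.~C.~Troy, Spatial Patterns: Higher Order Models in Physics and Mechanics, Birkh\"auser, 2001.
\bibitem{Sa} B.~Sandstede, Stability of multiple-pulse solutions, Trans. Amer. Math. Soc. 350 (1998), 429--472.
\bibitem{Y} E.~Yanagida, Standing pulse solutions in reaction-diffusion systems with skew-gradient structure, J. Dynam. Differential Equations 14 (2002), 189--205.
\end{thebibliography}

\end{document}
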